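\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D^*}
\newcommand{\EE}{\mathcal E}
\newcommand{\fa}{\mathsf f}
\newcommand{\slo}{\mathsf s}

\title{The Optimal Rate of Convergence of\\ Nash Flows over Time with Tolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Nash flows over time in which every arc charges a constant toll and users minimize travel time plus tolls. Graf, Ritter and Vargas Koch proved that if the inflow rate is strictly below the capacity of a minimum cut, then the distance from the queues to the set of steady-state queues tends to zero. Their argument gives no rate. We show that this distance is $O(1/\ph)$ at time $\ph$, uniformly over all equilibria of an instance. The bound extends to every inflow rate, with linearly growing steady states above the minimum cut. It is optimal: we construct a single instance with spare capacity in which every bound of order $o(1/\ph)$ is violated by some equilibrium. Slow convergence requires degeneracy. If the steady-state flow or the steady-state queue vector is unique, then every equilibrium converges exponentially fast.
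\end{abstract}

\section{Introduction}

In a Nash flow over time, a continuum of users crosses a network whose arcs are Vickrey bottlenecks \cite{Vic69}: flow in excess of the capacity of an arc waits in a queue. With one source, one sink and no tolls, equilibria are described by thin flows \cite{KS11,CCL15}, and their long-term behavior is known. Cominetti, Correa and Olver \cite{CCO22} showed that the queues become constant after finite time if the inflow rate $u_0$ is at most the capacity $\nu_C$ of a minimum cut. Olver, Sering and Vargas Koch \cite{OSV26} extended this to all inflow rates, allowing queues to grow linearly in a steady state.

Constant tolls change the picture, because a user can pay to overtake others. Rosner, Schr\"oder and Vargas Koch \cite{RSV26} showed that tolled equilibria need not be unique and need not reach a steady state in finite time. They also computed steady states by linear programming. Graf, Ritter and Vargas Koch \cite[Theorem~5.5]{GRV26} then proved that for $u_0<\nu_C$ the vector of waiting times satisfies $\dist(q(\ph),Q^*)\to0$, where $Q^*$ is the set of optimal dual queue vectors. Their proof uses compactness and does not say how long one has to wait. In the examples of \cite{RSV26,GRV26} the error decays geometrically, which suggests that convergence might always be exponential.

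\paragraph{Our contributions.}
We determine the worst-case rate in the model of \cite{GRV26}.
\begin{itemize}
\item For $u_0\le\nu_C$, every equilibrium satisfies $\dist(q(\ph),Q^*)\le C/\ph$, where $C$ depends only on the instance. For $u_0>\nu_C$ the same rate holds with respect to the linearly growing steady states (Theorem~\ref{thm:upper}).
\item This rate is optimal, already for one fixed acyclic instance with $u_0<\nu_C$. In particular, convergence need not be exponential (Theorem~\ref{thm:lower}).
\item Convergence is exponential if all optimal primal solutions collect the same toll revenue, which holds for generic transit times, or if $Q^*$ is a single point (Theorem~\ref{thm:exp}).
\end{itemize}

\paragraph{Main challenges and techniques.}
We start from the potential of \cite{GRV26}. We write it as a duality gap and, in the spirit of \cite{OSV26}, normalize it by the steady-state growth rates so that it applies to every inflow. An error bound for linear programs and a standard recursion of \L ojasiewicz type show that the potential is $O(1/\ph)$. However, the potential controls only the \emph{square} of the rate at which queues change, so this gives distance $O(\ph^{-1/2})$.

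To remove the square root we unfold the network along the tolls into a layered graph, much like a time-expanded network. In this graph, the relevant cuts have an imbalance that is either zero or bounded away from zero. This gives a maximum principle: a small deviation $\beta$ of a label derivative is accompanied by comparable deviations over about $1/\beta$ layers. It therefore costs potential of order $\beta$ rather than $\beta^2$.

For the lower bound, two parallel arcs with equal cost and different tolls act as a buffer. By gradually shifting users between them, one can sustain an oscillation of amplitude $1/T$ for time $T$. The difficulty is to stop the oscillation when the buffer runs out. For this we connect many copies of the echo gadget of \cite{GRV26}. One copy is reversed, so that its users react to a future change.

\paragraph{Paper organization.}
Section~\ref{sec:model} defines the model, and Section~\ref{sec:labels} collects the known facts that we use. Section~\ref{sec:pot} analyzes the potential. Section~\ref{sec:rate} states the three theorems and proves the upper bound. The other two are proved in Appendices~\ref{app:slow} and~\ref{app:exp}.

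\section{Model}\label{sec:model}

An instance consists of a directed graph $G=(V,E)$, possibly with parallel arcs, a source $s$, a sink $t\ne s$ and an inflow rate $u_0>0$. Every node is reachable from $s$ and can reach $t$. Arc $e$ has a transit time $\tau_e>0$, a capacity $\nu_e>0$ and a toll $p_e\in\mathbb N_0$. Rational tolls reduce to this case by rescaling time.

A flow over time is given by locally integrable rates $f_e^\pm\ge0$ that vanish at negative times. Their integrals are $F_e^\pm$, and the queue volume is $Z_e(\theta)=F_e^+(\theta)-F_e^-(\theta+\tau_e)$. The flow is \emph{feasible} if two conditions hold almost everywhere. From time $0$ on, the net outflow is $u_0$ at $s$, at most $0$ at $t$, and $0$ elsewhere. Moreover, $f_e^-(\theta+\tau_e)$ equals $\nu_e$ if $Z_e(\theta)>0$ and $\min\{f_e^+(\theta),\nu_e\}$ otherwise.

A user entering $e$ at time $\theta$ leaves at $T_e(\theta)=\theta+\tau_e+Z_e(\theta)/\nu_e$. Let $\tilde c_v(\theta)$ be the least value of arrival time plus tolls over all $v$-$t$-paths started at time $\theta$.

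\begin{definition}
A feasible flow is a \emph{(tolled dynamic) equilibrium} if, for all $e=vw$ and almost all $\theta$, $f_e^+(\theta)>0$ implies $\tilde c_v(\theta)=p_e+\tilde c_w(T_e(\theta))$.
\end{definition}

Constants, including $c,C>0$ and those in $O(\cdot)$, depend only on the instance and never on the equilibrium. The values of $c$ and $C$ may change from line to line. We use the maximum norm and put $P=1+\sum_ep_e$. Statements about derivatives hold almost everywhere. In a formula about an arc $e=vw$, a check denotes the delay by its toll: $\check h_w(\ph)=h_w(\ph-p_e)$.

\section{Thin Flows and Steady States}\label{sec:labels}

Following \cite{GRV26}, we measure time at the sink. Let $r_v(\ph)=\sup\{\theta:\tilde c_v(\theta)\le\ph\}$, and for $e=vw$ let
\[
x_e=F_e^+\circ r_v,\qquad q_e=(Z_e\circ r_v)/\nu_e,\qquad \xi_e=\check r_w-r_v-\tau_e .
\]
The next lemma holds for every inflow rate.

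\begin{lemma}[{\cite[Section~3 and Appendix~A]{GRV26}}]
In every equilibrium, $q_e=[\xi_e]^+$ and the following hold.
\begin{enumerate}
\item[(L1)] All $r_v$ and $x_e$ are Lipschitz, $c\le r_v'\le C$, and $r_t(\ph)=\ph$.
\item[(L2)] At every time, every $v\ne t$ has an outgoing arc with $\xi_e\ge0$.
\item[(L3)] We have $0\le x_e'\le\nu_e\check r_w'$, with $x_e'=0$ if $\xi_e<0$ and $x_e'=\nu_e\check r_w'$ if $\xi_e>0$.
\item[(L4)] For $v\neq t$, we have $\sum_{e\in\delta^+(v)}x_e'(\ph)=\sum_{e\in\delta^-(v)}x_e'(\ph+p_e)+u_0r_s'(\ph)\mathbf 1_{v=s,\,r_s(\ph)\ge0}$.
\end{enumerate}
\end{lemma}

Arcs with $\xi_e\ge0$ are \emph{active}. An \emph{active path} moves from $(v,\ph)$ along an active arc to $(w,\ph-p_e)$, and so on. Along it the label increases strictly while $\ph$ does not increase, so no node repeats. By (L2) it can be continued to $t$, and it pays less than $P$ in tolls.

For $\ph\le0$ the labels are those of the empty network. By (L1), they are therefore bounded on every compact interval, uniformly over equilibria. Also, there is a constant $\ph_0\ge1$ with $r_s(\ph_0)\ge0$.

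Steady states grow at rates given by a thin flow without resetting. There are numbers $\lambda_v>0$ with $\lambda_t=1$ and a static $s$-$t$-flow $y$ of value $u_0\lambda_s$ with the following properties.
\begin{enumerate}
\item[(T1)] For $e=vw$ we have $0\le y_e\le\mu_e:=\lambda_w\nu_e$, with $y_e=\mu_e$ if $\lambda_v<\lambda_w$ and $y_e=0$ if $\lambda_v>\lambda_w$.
\item[(T2)] Every node has a path to $t$ along which $\lambda$ does not decrease.
\end{enumerate}
Existence with (T1) is due to Koch \cite{Koc12}; see \cite[Section~2.1]{RSV26} and divide by the label of $t$. For (T2), cancel flow cycles. Then, as in \cite{RSV26}, give each node without flow the largest label of a node with flow that it can reach through nodes without flow. If $u_0\le\nu_C$, we take $\lambda\equiv1$.

Fix $\lambda$, and let $E^<,E^=,E^>$ be the sets of arcs $vw$ with $\lambda_v<\lambda_w$, $\lambda_v=\lambda_w$ and $\lambda_v>\lambda_w$. Put $c_e=p_e+\tau_e/\lambda_w$. Along the lines of \cite{CCO22,OSV26,RSV26}, consider
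\begin{equation}\label{P}
\min\Bigl\{\sum_e c_ey_e:\ y\text{ is an $s$-$t$-flow of value $u_0\lambda_s$ satisfying (T1)}\Bigr\}.\tag{P}
\end{equation}
Fix an optimal solution $y^*$. It has no flow cycles, and we call a node \emph{carrying} if it is incident with an arc where $y^*>0$. The set $\DD$ of optimal dual potentials consists of all $d\in\R^V$ with $d_t=0$ such that, for $e=vw\in E^=$,
\[
d_v-d_w>c_e\ \Rightarrow\ y_e^*=\mu_e,\qquad d_v-d_w<c_e\ \Rightarrow\ y_e^*=0 .
\]
By complementary slackness, $\DD$ does not depend on the choice of $y^*$. For $d\in\DD$, the labels $r_v(\ph)=\lambda_v(\ph-d_v)$ and the rates $x'=y^*$ satisfy (L3) and (L4) for large $\ph$. These are the \emph{steady states}. If $u_0\le\nu_C$, their queues are constant and form the set of \cite{GRV26},
\[
Q^*=\bigl\{([d_v-d_w-\tau_e-p_e]^+)_{e=vw}:\ d\in\DD\bigr\}.
\]

\section{The Potential Function}\label{sec:pot}

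Fix an equilibrium and define
\[
d_v(\ph)=\ph-\frac{r_v(\ph)}{\lambda_v},\quad a_v=\frac{r_v'}{\lambda_v},\quad b_v=a_v-1=-d_v',\quad y_e=\frac{x_e'}{\check a_w},\quad \Delta_e=y_e-y_e^* .
\]
By (L3), $y_e\in[0,\mu_e]$, with $y_e=\mu_e$ if $\xi_e>0$ and $y_e=0$ if $\xi_e<0$. For $e\in E^=$ we have $\xi_e=\lambda_w(d_v-\check d_w-c_e)$.

We add a toll-free arc $e_0=ts$ with $x'_{e_0}=u_0r_s'$ and $y_{e_0}=y^*_{e_0}=u_0\lambda_s$. Sums over arcs now include $e_0$, but $E^<,E^=,E^>$ do not. Then $y^*$ is a circulation, and
\begin{equation}\label{eq:cons}
\sum_{e\in\delta^+(v)}x_e'(\ph)=\sum_{e\in\delta^-(v)}x_e'(\ph+p_e)\qquad(v\ne t,\ \ph\ge\ph_0).
\end{equation}
With $g(a)=a-1-\log a\ge0$, put
\begin{align*}
\eta_e&=\bigl((\mu_e-y_e^*)[\xi_e]^++y_e^*[-\xi_e]^+\bigr)/\lambda_w\qquad(\eta_{e_0}=0),\\
\vartheta_e&=y_e^*\check b_w-x_e'\log\check a_w=-\Delta_e\check b_w+O(\check b_w^2),\\
\Lambda_e&=x_e'\,g(a_v/\check a_w)+\Delta_e(\lambda_v/\lambda_w-1)a_v,\qquad \Lambda=\textstyle\sum_e\Lambda_e .
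\end{align*}
Both summands of $\Lambda_e$ are nonnegative, the second one by (T1). For $\pi\in\mathbb N_0^V$, our potential is
\[
\Gamma_\pi(\ph)=\sum_{e=vw}\Bigl(\eta_e(\ph+\pi_v)-\int_{\ph+\pi_v}^{\ph+\pi_w+p_e}\vartheta_e\Bigr).
\]
Until Appendix~\ref{app:exp} we need only $\Gamma=\Gamma_0$. For $\lambda\equiv1$, it equals the value of \eqref{P} minus the potential of \cite{GRV26}. The next lemma extends their monotonicity computation.

\begin{lemma}\label{lem:pot}
For $\ph\ge\ph_0$ we have $\Gamma_\pi'(\ph)=-\sum_{e=vw}\Lambda_e(\ph+\pi_v)$.
\end{lemma}
\begin{proof}
Since $\xi_e'=0$ almost everywhere on $\{\xi_e=0\}$, we have $\eta_e'=\Delta_e(\check a_w-a_v\lambda_v/\lambda_w)$. Using $x_e'=y_e\check a_w$, this gives
\[
\Lambda_e+\eta_e'+\vartheta_e=y_e^*b_v-x_e'\log a_v .
\]
Summed over $e\in\delta^+(v)$, the right-hand side becomes $\sum_{e\in\delta^-(v)}\vartheta_e(\ph+p_e)$. For $v\neq t$ this follows from \eqref{eq:cons}, and for $v=t$ both expressions vanish. Evaluate at $\ph+\pi_v$ and sum over $v$.
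\end{proof}

We have $\eta_e\ge0$, $|\vartheta_e|\le C$ and $\Gamma(\ph_0)\le C$. Hence, on $[\ph_0,\infty)$,
\begin{equation}\label{eq:bounded}
|\Gamma|\le C,\qquad \eta_e\le C,\qquad \textstyle\int_{\ph_0}^\infty\Lambda\le C .
\end{equation}

\begin{lemma}\label{lem:lock}
There is a constant $\ph_1\ge\ph_0+P$ such that for $\ph\ge\ph_1$:
\begin{enumerate}
\item[(a)] $\xi_e>0$ on $E^<$ and $\xi_e<0$ on $E^>$, so that $\Delta_e=\eta_e=0$ outside $E^=$;
\item[(b)] $|b(\ph)|^2\le C\sum_{j=0}^P\Lambda(\ph-j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $c\le a_v\le C$, we have
\begin{equation}\label{eq:coercive}
\Lambda_e\ge c\,(a_v-\check a_w)^2
\end{equation}
whenever $y_e\ge\mu_e/2$, and in particular whenever $\xi_e>0$. For $e\in E^<$ it holds at all times, because the second summand of $\Lambda_e$ is at least $c$ when $y_e<\mu_e/2$.

(a) By \eqref{eq:bounded}, \eqref{eq:coercive} and Cauchy--Schwarz, $|d_v-d_w|\le C\sqrt\ph$ on $E^<$ and $q_e\le C\sqrt\ph$ on $E^=$. The latter gives $d_v-d_w\le C\sqrt\ph$ on $E^=$. By (T2), $d_v\le C\sqrt\ph$ for all $v$.

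If $e\in E^=$ and $y_e^*>0$, the bound on $\eta_e$ gives $d_v-d_w\ge-C$. So $d_v\ge-C\sqrt\ph$ at carrying nodes. From any other node $v$, follow an active path to its first carrying node $w$. No arc on the way lies in $E^<$, so $\lambda_w\le\lambda_v$ and $r_v(\ph)\le r_w(\ph)\le\lambda_v\ph+C\sqrt\ph$. Thus $r_v=\lambda_v\ph+O(\sqrt\ph)$ for all $v$, and (a) follows.

(b) Increase $\ph_1$ by $P$ and follow an active path to $t$, where $a_t=1$. An arc with $\xi_e=0$ lies in $E^=$ and has $\xi_e'=0$, so $a_v=\check a_w$. To the other arcs apply \eqref{eq:coercive}.
\end{proof}

Put $\EE(T)=\int_T^\infty|b|^2$ and $o(I)=\int_I|b|$. Part (b) and \eqref{eq:bounded} show that $\EE(0)\le C$. Next we show that labels which move little are close to a steady state.

\begin{lemma}\label{lem:calm}
There are constants $\eps_0,R_0>0$ with the following property. Call a bounded interval $I\subseteq[\ph_1,\infty)$ \emph{calm} if it has length at least $R_0$ and $o(I)\le\eps_0$. For every calm $I$ there is $d^*\in\DD$ such that $z=d-d^*$ satisfies $|z|\le C\,o(I)$ on $I$.

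Moreover, call $e=vw\in E^=$ \emph{tight} if $d_v^*-d_w^*=c_e$. If $\ph,\ph-p_e\in I$, then $\xi_e=\lambda_w(z_v-\check z_w)$ for tight arcs, and $\Delta_e=\eta_e=0$ for all other arcs.
\end{lemma}
\begin{proof}
Let $o=o(I)$ and let $d^\circ$ be a value of $d$ on $I$. Call $e\in E^=$ positive if $d_v^\circ-d_w^\circ-c_e>2o$, negative if this number is less than $-2o$, and neutral otherwise. On positive and negative arcs, $\xi_e(\ph)$ has that sign whenever $\ph,\ph-p_e\in I$. Consider two linear systems.
\begin{enumerate}
\item[(i)] $d_t=0$, and $d_v-d_w-c_e$ is $\ge0$, $\le0$, $=0$ on positive, negative, neutral arcs.
\item[(ii)] $y$ is feasible for \eqref{P}, with $y_e=\mu_e$ on positive arcs and $y_e=0$ on negative arcs.
\end{enumerate}
The vector $d^\circ$ violates (i) by at most $2o$. By \eqref{eq:cons}, the average of $y$ over $I$ without its first $P$ time units violates (ii) by at most $C(1+o)/(R_0-P)$.

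Only finitely many systems arise in this way, and the violation of an infeasible linear system is bounded away from zero. So both systems are feasible if $\eps_0$ is small and $R_0$ is large. By Hoffman's theorem \cite{Hof52}, the distance to the solution set of a feasible linear system is at most a constant times the violation. Thus (i) has a solution $d^*$ within $Co$ of $d^\circ$. It is complementary to a solution of (ii), so $d^*\in\DD$. On a non-tight arc of $E^=$, the numbers $\xi_e$ and $d_v^*-d_w^*-c_e$ have the same nonzero sign. Hence $y_e=y_e^*$ and $\eta_e=0$.
\end{proof}

\begin{theorem}\label{thm:tail}
For $T\ge1$ we have $\EE(T)\le C/T$.
\end{theorem}
\begin{proof}
Let $R=R_0+P$, $\ph\ge\ph_1+R$ and $I=[\ph-R,\ph+R]$. Then $|\Gamma(\ph)|\le C\,o(I)$. For calm $I$ this follows from Lemma~\ref{lem:calm} and $|\vartheta_e|\le C|\check b_w|$, and otherwise from \eqref{eq:bounded}. In particular $\Gamma\to0$. Lemmas~\ref{lem:pot} and~\ref{lem:lock} now give
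\[
\EE(\ph+R)\le C\int_\ph^\infty\Lambda=C\,\Gamma(\ph)\le C\sqrt{\EE(\ph-R)-\EE(\ph+R)} .
\]
So $h_i=\EE(\ph_1+2Ri)$ satisfies $h_{i+1}^2\le C(h_i-h_{i+1})$. Suppose $h_{i+1}>0$. Then $1/h_{i+1}-1/h_i$ is at least $1/(2C)$ if $h_{i+1}\ge h_i/2$, and at least $1/h_0$ otherwise. Hence $h_i\le C/i$.
\end{proof}

\section{Rate of Convergence to $Q^*$}\label{sec:rate}

\begin{theorem}\label{thm:upper}
For every instance there is a constant $C$ such that the following holds for every equilibrium and every $\ph\ge1$. We have $\int_\ph^{\ph+1}|r'-\lambda|\le C/\ph$, and there is $d^*\in\DD$ with
\[
|r_v(\psi)-\lambda_v(\psi-d_v^*)|\le C/\ph\qquad\text{for all $v\in V$ and }|\psi-\ph|\le P .
\]
In particular, if $u_0\le\nu_C$, then $\dist(q(\ph),Q^*)\le C/\ph$.
\end{theorem}

Fix a calm interval $I$ and the function $z$ of Lemma~\ref{lem:calm}. Fix also a time $\ph$ such that all our almost-everywhere statements, including ``$\xi_e=0$ implies $\xi_e'=0$'', hold at every point of $\ph+\mathbb Z$. Almost every $\ph$ qualifies.

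The \emph{layered graph} has the nodes $(v,k)$ with $k\in\mathbb Z$ and $\ph+k\in I$. For each $e=vw$, including $e_0$, it has the arcs $(v,k)\to(w,k-p_e)$. Its nodes carry the values $z,b$ and its arcs the values $x',y,y^*,\Delta,\xi$, taken at time $\ph+k$. Let $\beta_k=|b(\ph+k)|$, and let $\partial y(S)$ denote the net outflow of $y$ from a node set $S$.

A \emph{slab} is a set $W=V\times\{k_1,\dots,k_2\}$ that has $P$ further layers on each side. These layers form its \emph{margin}. Put $\beta(W)=\sum_{k=k_1-P}^{k_2+P}\beta_k$. If $S\subseteq W$ contains no copy of $t$, then $\partial x'(S)=\partial y^*(S)=0$. Since $x_e'-y_e=y_e\check b_w$, such a set satisfies
\begin{equation}\label{eq:div}
|\partial\Delta(S)|=|\partial y(S)|\le C\beta(W).
\end{equation}
Call an arc \emph{deviating} if $\Delta\ne0$ on it. Deviating arcs are tight. So on a deviating arc,
\begin{equation}\label{eq:mono}
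z(\text{tail})>z(\text{head})\Rightarrow\Delta=\mu_e-y_e^*>0,\qquad
z(\text{tail})<z(\text{head})\Rightarrow\Delta=-y_e^*<0 .
\end{equation}

\begin{lemma}\label{lem:few}
There is a constant $M_0$ such that, if $\beta(W)\le1$ and $U$ is a set $\{z>\zeta\}$ or $\{z\ge\zeta\}$, then at most $M_0$ deviating arcs with an end in $W$ enter or leave $U$.
\end{lemma}
\begin{proof}
All copies of $t$ have $z=0$, so \eqref{eq:div} applies to $W\cap U$ or to $W\setminus U$. Only $O(1)$ arcs have exactly one end in $W$. By \eqref{eq:mono}, the other deviating arcs that cross this set all contribute with the same sign, and each contributes at least $c$ in absolute value.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
There is a constant $\delta\in(0,1]$ with the following property. If $\beta(W)\le\delta$ and $|b|\le h$ on the margin of $W$, then $|b|\le h$ on $W$.
\end{lemma}
\begin{proof}
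Suppose that $S=W\cap\{b>h\}$ is nonempty. It contains no copy of $t$, and its neighbors outside $S$ have $b\le h$. An arc with $\xi=0$ has the same value of $b$ at both ends, so it does not cross $S$.

We first show that $\partial y(S)=0$. Partition $S$ into the sets $S_\zeta=S\cap\{z=\zeta\}$. A deviating arc with equal values of $z$ at its ends has $\xi=0$, so it does not cross $S_\zeta$. By Lemma~\ref{lem:few} and \eqref{eq:mono}, $\partial\Delta(S_\zeta)$ is therefore a sum of at most $2M_0$ terms $\pm y_e^*$ or $\pm(\mu_e-y_e^*)$. There are finitely many such sums. By \eqref{eq:div} this one is at most $C\delta$ in absolute value, so it vanishes if $\delta$ is small enough. Summing over $\zeta$ gives $\partial y(S)=0$.

Consequently,
\[
0=(1+h)\,\partial y(S)-\partial x'(S)=\sum_{e\text{ leaving }S}y_e(h-\check b_w)+\sum_{e\text{ entering }S}y_e(\check b_w-h).
\]
All terms are nonnegative, and $\check b_w>h$ in the second sum. So $y=0$ on the entering arcs, and then also on the leaving arcs. But an active path from $S$ to the sink leaves $S$ through an arc with $\xi>0$, where $y=\mu_e>0$. This is a contradiction. The same argument, with $-h$ in place of $h$ and all terms nonpositive, applies to $W\cap\{b<-h\}$.
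\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The labels are uniformly bounded on compact intervals, so it suffices to consider large times $T$. Let $N=\lfloor\kappa T\rfloor$ and $I=[T-N,T+N+1]$. By Theorem~\ref{thm:tail}, $o(I)^2\le(2N+1)\EE(T-N)\le C\kappa$. So $I$ is calm for a small constant $\kappa<1/2$.

For almost every $\ph\in[T,T+1]$, form the layered graph and put $\Sigma(\ph)=\sum_{|k|\le N}\beta_k^2$. We claim that
\begin{equation}\label{eq:key}
|b(\ph)|\le C\bigl(\Sigma(\ph)+1/N\bigr).
\end{equation}
If $(2P+1)\Sigma>\delta^2$, this holds because $b$ is bounded. Otherwise, let $n\in\{P,\dots,N\}$ be maximal with $(2n+1)\Sigma\le\delta^2$. Then $\sum_{|k|\le n}\beta_k\le\delta$ by Cauchy--Schwarz. Each of $\{-n,\dots,-1\}$ and $\{1,\dots,n\}$ therefore contains $P$ consecutive layers with $\beta_k\le\delta/\lfloor n/P\rfloor$. Lemma~\ref{lem:max}, applied to the slab between them, gives $\beta_0\le C/n$. By maximality, $n=N$ or $1/n\le C\Sigma$. This proves \eqref{eq:key}.

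Integrating \eqref{eq:key} yields
\[
\int_T^{T+1}|b|\le C\bigl(\EE(T-N)+1/N\bigr)\le C/T .
\]
For the second assertion, apply Lemma~\ref{lem:calm} to the interval of radius $R_0+P$ around $\ph$. The last assertion follows from $q_e=[\xi_e]^+$.
\end{proof}

The rate in Theorem~\ref{thm:upper} cannot be improved.

\begin{theorem}\label{thm:lower}
There are an acyclic instance with $u_0<\nu_C$, a constant $c>0$ and an increasing arithmetic progression $(\ph^{(k)})_{k\ge0}$ with the following property. For every non-increasing sequence $\eps_k\ge0$ with $\sum_k\eps_k\le1$, some equilibrium satisfies
\[
\dist(q(\ph^{(k)}),Q^*)\ge c\,\eps_k\qquad\text{for all }k\ge0 .
\]
Consequently:
\begin{enumerate}
\item[(a)] the supremum of $\dist(q(\ph^{(k)}),Q^*)$ over all equilibria is $\Theta(1/\ph^{(k)})$;
\item[(b)] for every positive function $h(\ph)=o(1/\ph)$, some equilibrium has
\[\limsup_{\ph\to\infty}\dist(q(\ph),Q^*)/h(\ph)=\infty.\]
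\end{enumerate}
\end{theorem}

The construction is in Appendix~\ref{app:slow}. For (a), take $\eps_k=1/(K+1)$ for $k\le K$ and $\eps_k=0$ otherwise. For (b), choose $K_1<K_2<\dots$ with $(K_i+1)h(\ph^{(K_i)})\le4^{-i}$, and take $\eps_k=\sum_{i:K_i\ge k}2^{-i}/(K_i+1)$.

Any such instance must be degenerate on both the primal and the dual side.

\begin{theorem}\label{thm:exp}
Suppose that (i) all optimal solutions of \eqref{P} have the same revenue $\sum_ep_ey_e$, or that (ii) $u_0\le\nu_C$ and $Q^*$ is a single point. Then for every equilibrium there is $d^*\in\DD$ with
\[
|r_v(\ph)-\lambda_v(\ph-d_v^*)|\le C\mathrm e^{-c\ph}\qquad\text{for all $v\in V$ and }\ph\ge0 .
\]
When all other data are fixed, (i) holds for every $\tau$ outside finitely many hyperplanes.
\end{theorem}

Under either hypothesis, a suitably shifted potential is quadratic in $b$. This removes the square root from the proof of Theorem~\ref{thm:tail}. The details are in Appendix~\ref{app:exp}.

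\section{Conclusion}

Tolled equilibria approach the set of steady states at rate $O(1/\ph)$ for every inflow. This rate is optimal, although generic instances converge exponentially. Three points are not settled here. First, Theorem~\ref{thm:lower} excludes every fixed rate $o(1/\ph)$, but it does not give one equilibrium with $\limsup\ph\cdot\dist(q(\ph),Q^*)>0$. Second, outside Theorem~\ref{thm:exp} our rate concerns the distance to the set of steady states. Along that set, Theorem~\ref{thm:upper} bounds the drift only by $O(\log\ph)$. Third, the layered graph uses that tolls are commensurable, as they are in \cite{GRV26}. We do not know the optimal rate for arbitrary real tolls.

\begin{thebibliography}{GRV26}
\bibitem[CCL15]{CCL15} R. Cominetti, J. Correa and O. Larr\'e. Dynamic equilibria in fluid queueing networks. \emph{Operations Research} 63(1):21--34, 2015.
\bibitem[CCO22]{CCO22} R. Cominetti, J. Correa and N. Olver. Long-term behavior of dynamic equilibria in fluid queuing networks. \emph{Operations Research} 70(1):516--526, 2022.
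\bibitem[GRV26]{GRV26} L. Graf, L. Ritter and L. Vargas Koch. Long-term behavior of Nash flows over time with tolls. arXiv:2611.36526, 2026.
\bibitem[Hof52]{Hof52} A. J. Hoffman. On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards} 49:263--265, 1952.
\bibitem[Koc12]{Koc12} R. Koch. \emph{Routing Games over Time}. PhD thesis, TU Berlin, 2012.
\bibitem[KS11]{KS11} R. Koch and M. Skutella. Nash equilibria and the price of anarchy for flows over time. \emph{Theory of Computing Systems} 49:71--97, 2011.
\bibitem[OSV26]{OSV26} N. Olver, L. Sering and L. Vargas Koch. Continuity, uniqueness, and long-term behavior of Nash flows over time. \emph{Operations Research} 74(4):1748--1769, 2026.
\bibitem[RSV26]{RSV26} S. Rosner, M. Schr\"oder and L. Vargas Koch. Nash flows over time with tolls. In \emph{Web and Internet Economics}, 236--253, 2026. arXiv:2510.13518.
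\bibitem[Vic69]{Vic69} W. S. Vickrey. Congestion theory and transport investment. \emph{American Economic Review} 59(2):251--260, 1969.
\end{thebibliography}

\appendix

\section{Slow Convergence}\label{app:slow}

We prove Theorem~\ref{thm:lower} by writing down labels and flows and checking (L1)--(L4). Notation introduced in this appendix is local to it.

\subsection{From Labels to Equilibria}

\begin{lemma}\label{lem:converse}
Suppose that no arc leaves $t$, that functions $r,x$ satisfy (L1)--(L4), and that $x_{vw}(\ph)=0$ whenever $r_v(\ph)\le0$. Then $r,x$ belong to an equilibrium.
\end{lemma}
\begin{proof}
Define the flow by $F_e^+\circ r_v=F_e^-\circ\check r_w=x_e$. Flow conservation is (L4), and $f_e^-\le\nu_e$ by (L3). On a maximal interval where $\xi_e>0$, the functions $r_v+\tau_e$ and $\check r_w$ have the same image, and $f_e^-=\nu_e$ on it. The same holds for $\xi_e<0$, with $f_e^-=0$. Hence
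\[
Z_e\circ r_v=F_e^-\circ\check r_w-F_e^-\circ(r_v+\tau_e)=\nu_e[\xi_e]^+ .
\]
So $f_e^-(\theta+\tau_e)=\nu_e$ where $Z_e>0$. Where $Z_e=0$ we have $Z_e'=0$, so $f_e^-(\theta+\tau_e)=f_e^+(\theta)$. Thus the flow is feasible.

Moreover, $T_e\circ r_v=\max\{r_v+\tau_e,\check r_w\}$. Therefore $r_v^{-1}\le p_e+r_w^{-1}\circ T_e$, with equality exactly on active arcs. Active paths reach $t$, so $\tilde c_v=r_v^{-1}$. By (L3), only active arcs receive flow.
\end{proof}

\subsection{The Oscillation}

Put
\[
\rho=\tfrac9{10},\qquad m=30,\qquad S=\sum_{j=0}^{m-1}\rho^j,\qquad \ell=\rho S^2,\qquad u=\ell-\rho\ell-1 .
\]
These numbers are rational, with $82<\ell<83$, $7<u<8$ and $1<\rho S<9$. Given $(\eps_k)$, define the amplitudes $A_k=1/(200\ell)$ for $-1\le k\le9$ and $A_k=A_0\eps_k$ for $k\ge10$.

Let $\omega$ be the continuous function that equals $A_0$ on $(-\infty,0]$, then falls with slope $-1/(K\ell+1)$ while $A_K<\omega<A_{K-1}$, and stays at $0$ once it gets there. This takes time $\ell\sum_{k\ge0}A_k+A_0<1$. Define $\tilde\omega$ in the same way from the levels $\rho SA_k$ and the slopes $-1/(K\ell-1)$. It also reaches $0$ before time $1$. For $k\ge0$ define the ramps
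\[
D_k=[A_k-\omega]^+,\qquad U_k=[\rho SA_k-\tilde\omega]^+ .
\]
Only $K\ge10$ occurs, so their slopes are at most $1/(9\ell)$. Let $D_{-1}$ and $U_{-1}$ rise from $0$ at time $0$ with slope $1/(9\ell)$ and stop at $A_0$ and $\rho SA_0$. Then $D_k$ and $U_k$ are non-increasing in $k\ge-1$. Define
\[
z_k(\psi)=\frac1\ell\sum_{j=0}^{m-1}\rho^jU_k(\psi-4m-2j)-\sum_{j=0}^{m}\rho^jD_k(\psi-6m+1-2j)+U_k(\psi-8m).
\]
Call $[i,i+1]$ \emph{slot} $i$. Because $\ell=\rho S^2$, the function $z_k$ climbs to $A_k$ in the slots $4m,\dots,6m-2$. It returns to $0$ in slot $6m-1$, descends to $-\rho SA_k$ in the slots $6m+1,\dots,8m-1$, and returns to $0$ in slot $8m$. In all other slots, which we call \emph{idle}, it vanishes. Also $|z_k'|\le1/(9\ell)$. Let
\[
L_k(\psi)=\ell z_k'(\psi)-\rho\ell z_k'(\psi-2)-z_k'(\psi+4m).
\]
The geometric sums telescope, with the following result. In the climbing and descending slots, $L_k=0$. In the slots $6m-1$ and $8m$, $L_k=\ell z_k'$. In an idle slot $i$, $L_k=-\gamma_iU_k'(\psi-i)$ for even $i$ and $L_k=\gamma_iD_k'(\psi-i)$ for odd $i$, where $\gamma_i\in[0,\rho\ell]$ depends only on $i$.

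The next lemma provides the flows on the fast and the slow arc of the buffer.

\begin{lemma}\label{lem:buffer}
There are functions $\fa_k,\slo_k\ge0$ for $k\ge0$ such that
\begin{enumerate}
\item[(a)] $\fa_k=0$ where $z_{k-1}<z_k$, and $\slo_k=0$ where $z_{k-1}>z_k$;
\item[(b)] $\fa_k+\slo_k=1+(\max\{z_{k-1},z_k\})'$;
\item[(c)] $\slo_k+\fa_{k+1}=1+z_k'-L_k$.
\end{enumerate}
The function $\fa_0$ is a step function with rational breakpoints and does not depend on $(\eps_k)$.
\end{lemma}
\begin{proof}
We list the values slot by slot. In each case (a)--(c) follow by substitution.

\emph{Climbing slots.} Here $z_{k-1}\ge z_k$. Take $\slo_k=0$ and $\fa_k=1+z_{k-1}'$.

\emph{Descending slots.} Here $z_{k-1}\le z_k$. Take $\fa_k=0$ and $\slo_k=1+z_k'$.

\emph{Slot $6m-1$.} With time counted from the start of the slot, $z_k=\min\{A_k,\omega\}$ for $k\ge0$. While $A_K<\omega<A_{K-1}$, we have
\[
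z_{-1}\le z_0=\dots=z_{K-1}>z_K\ge z_{K+1}\ge\cdots .
\]
With $\sigma=1/(K\ell+1)$, the slope $z_k'$ is $-\sigma$ for $0\le k<K$ and $0$ for $k\ge K$. Take $(\fa_k,\slo_k)=(k\ell\sigma,(K-k)\ell\sigma)$ for $k\le K$ and $(1,0)$ for $k>K$, and use $K\ell\sigma=1-\sigma$. Once $\omega=0$, take $(0,1)$ for all $k$.

\emph{Slot $8m$.} Here $z_k=-\min\{\rho SA_k,\tilde\omega\}$ for $k\ge0$, and the displayed inequalities are reversed. With $\sigma=1/(K\ell-1)$, the slope $z_k'$ is $\sigma$ for $0\le k<K$ and $0$ for $k\ge K$. Take $(\fa_0,\slo_0)=(1+z_{-1}',0)$, then $((K-k)\ell\sigma,k\ell\sigma)$ for $0<k<K$, and $(0,1)$ for $k\ge K$. Use $K\ell\sigma=1+\sigma$. Once $\tilde\omega=0$, take $(1,0)$ for all $k$.

\emph{Idle slots $i$.} Let $\fa_k+\slo_k=1$. Take $\fa_k=\gamma_i\sum_{j=0}^{k-1}U_j'(\psi-i)$ for even $i$, and $\slo_k=\gamma_i\sum_{j=0}^{k-1}D_j'(\psi-i)$ for odd $i$. These values lie between $0$ and $\rho\ell K/(K\ell-1)\le1$.
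\end{proof}

\subsection{The Network}

We first replace the source by \emph{streams}. A stream of rate $\alpha$ that starts at node $v$ at time $\ph_*$ adds $\alpha r_v'(\ph)\mathbf 1_{\ph\ge\ph_*}$ to the right-hand side of (L4). A \emph{wide} arc has capacity $100$, which is never binding below. Unspecified tolls are $0$.

Let $n$ be a sufficiently large even integer. The central node $w$ has the label $r_w(\ph)=\ph-5n+z(\ph)$, where
\begin{align*}
z(kn+\psi)&=z_k(\psi) &&\text{for }k\ge-1,\ 0\le\psi<n,\\
z(\ph)&=\min\{[-4n-\ph]^+/2,\ 5n-2\}&&\text{for }\ph\le-n .
\end{align*}
So $z$ is constant until $\ph_-=4-14n$, falls with slope $-1/2$ until $-4n$, and vanishes on $[-4n,-n]$. Up to time $4m$ it does not depend on $(\eps_k)$. Three gadgets and one stream feed $w$, and one outlet drains it.

\paragraph{The buffer.}
A node $v$ has two wide arcs to $w$: a slow one with $(\tau,p)=(n+1,0)$ and a fast one with $(\tau,p)=(1,n)$. Put
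\[
r_v(\ph)=\ph-6n-1+\max\{z(\ph),z(\ph-n)\}.
\]
Both arcs have $\xi\le0$. The slow arc is active when $z(\ph)\ge z(\ph-n)$, and the fast arc when $z(\ph)\le z(\ph-n)$. A stream of rate $1$ starts at $v$ at time $\ph_-+n$. Before time $0$ it takes the slow arc if $z(\ph)>z(\ph-n)$, and the fast arc otherwise. At time $kn+\psi\ge0$ it splits into $\fa_k(\psi)$ and $\slo_k(\psi)$. By Lemma~\ref{lem:buffer}(a) and (b), conditions (L2)--(L4) hold at $v$. The buffer delivers rate $r_w'$ to $w$ on $[\ph_-,-2n]$, and never more than $3$.

\paragraph{The primer.}
A node $h$ has wide arcs to $w$ and to $t$, with transit times $1$ and $5n$. Put $r_h(\ph)=\ph-5n-1+\max\{z(\ph),1\}$. A stream of rate $2u-1$ starts at $h$ at time $\ph_-$. It goes to $w$ while $z>1$, that is, until time $-4n-2$, and to $t$ ever after. Again (L2)--(L4) hold.

\paragraph{The echo chain.}
Let $M=\lceil\rho\ell\rceil$. Choose rationals $2\ge\nu_1>\dots>\nu_{M-1}>\nu_M=1$ with $\sum_{i=1}^{M-1}\nu_i=\rho\ell$, and put $\nu_0=3$. Then $\sum_{i=1}^M(\nu_i-1)\le1$.

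Take nodes $v_0,\dots,v_M=w$. Stage $i$ consists of two arcs from $v_{i-1}$ to $v_i$. The \emph{main} arc is wide and has a transit time $\tau_i$ fixed below. The \emph{side} arc has capacity $\nu_i$ and transit time $1$. For $i<M$ the side arc has toll $2$. In stage $M$ the main arc has toll $4m$.

Write $\hat r_M=r_w$ and $\hat r_i(\ph)=r_{v_i}(\ph+4m)$ for $i<M$. Shift all times on the arcs of the chain and at $v_0$ in the same way. Then main arcs behave as if they had toll $0$, and side arcs as if they had toll $\sigma_i$, where $\sigma_i=2$ for $i<M$ and $\sigma_M=-4m$. Let $\psi_i=-7n/2-2i$. For $i=M,\dots,1$ define the continuous function $\hat r_{i-1}$ by
\begin{align*}
\hat r_{i-1}(\ph)&=\hat r_i(\ph-\sigma_i)-1&&\text{for }\ph\le\psi_{i-1},\\
\hat r_{i-1}'&=1/\nu_{i-1}&&\text{on }[\psi_{i-1},-3n],\\
\hat r_{i-1}'&=r_w'&&\text{after }-3n,
\end{align*}
and put $\tau_i=\hat r_i(-3n)-\hat r_{i-1}(-3n)$.

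On side arc $i$, $\xi=0$ until $\psi_{i-1}$. On $[\psi_{i-1},-3n]$, $\xi$ grows on both arcs at rate $1/\nu_i-1/\nu_{i-1}>0$. On the main arc, $\xi=0$ from $-3n$ on. Thus $\tau_i\to\infty$ as $n\to\infty$. The values of $\xi$ on the side arc and the main arc always differ by $\tau_i+O(m)$. So for large $n$, the main arc has $\xi<0$ before $-3n$, and the side arc has $\xi>0$ after $\psi_{i-1}$.

A stream of rate $3$ starts at $v_0$ at time $\psi_0$. Side arc $i$ carries $\nu_i\hat r_i'(\ph-\sigma_i)$ from time $\psi_{i-1}$ on. Before $-3n$ this rate is $1$ and the main arcs are unused, so flow is conserved. After $-3n$, main arc $i$ carries $X_{i-1}(\ph)-\nu_i\hat r_i'(\ph-\sigma_i)$, where
\[
X_i(\ph)=3r_w'(\ph)+\sum_{j=1}^i\nu_j\bigl(r_w'(\ph)-\hat r_j'(\ph-\sigma_j)\bigr)
\]
is the rate arriving at $v_i$. On $[-3n,-3n+2]$ we have $3\le X_i\le4$. Later, $|X_i-3|\le(3+2\ell)/(9\ell)<1/2$. Side arcs take less than $5/2$, so the flows on main arcs are positive. Hence (L2)--(L4) hold along the chain.

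\paragraph{The balance at $w$.}
A last stream, of rate $u-4$, starts at $w$ at time $0$. Let $X$ be the total rate arriving at $w$. For $\ph=kn+\psi\ge0$, Lemma~\ref{lem:buffer}(c) and $\ell=u+\rho\ell+1$ give
\[
X=\slo_k+\fa_{k+1}+(u-1)(1+z_k')+\rho\ell\bigl(z_k'-z_k'(\cdot-2)\bigr)+\bigl(z_k'-z_k'(\cdot+4m)\bigr)=u .
\]
Neighboring periods do not contribute, since each $z_k$ is supported in $[4m,8m+1]$.

On $[\ph_-,-4n-2]$, the primer and the buffer also deliver $X=u$. On $[-4n-2,0]$ we have $1/2\le X\le7<u$. The lower bound comes from the buffer before $-2n$ and from the chain after $-3n$. Thus, on $[\ph_-,\infty)$, $X$ is a step function with values in $(0,u]$ and finitely many breakpoints, all rational and at most $0$. It does not depend on $(\eps_k)$.

\paragraph{The outlet.}
The only arc leaving $w$ goes to a node $\bar w$ and has capacity $u$ and transit time $1$. It carries $X$. Let $r_{\bar w}(\ph)=\ph-1$ until $\ph_-$ and $r_{\bar w}'=X/u$ afterwards, so that the arc is saturated. Its value of $\xi$ is $0$ until $\ph_-$ and grows to $5n-3$ at time $-4n-2$. From then until time $0$ it loses at most $4n+2$, and afterwards it changes by less than $1$. So $\xi\ge0$ throughout, and (L2)--(L4) hold at $w$.

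It remains to realize $r_{\bar w}$. Let $\chi_0=\ph_-$, let $\chi_1<\chi_2<\dots$ be the later breakpoints of $X$, and let $\kappa_j\in(0,1]$ be the slope of $r_{\bar w}$ after $\chi_j$. Choose $u<I_0<I_1<\cdots$ such that $\kappa_jI_j$ is increasing. At time $\chi_j$, start a stream at $\bar w$ that raises the total arriving rate to $I_jr_{\bar w}'$. Add an arc $\bar wt$ with transit time $\chi_j-r_{\bar w}(\chi_j)\ge1$ that raises the total capacity of these arcs to $\kappa_jI_j$. This arc is unused before $\chi_j$ and saturated afterwards. Since $\ph-r_{\bar w}(\ph)$ is non-decreasing, (L2)--(L4) hold at $\bar w$.

\paragraph{The source.}
Let stream $i$ have head $w_i$, rate $\alpha_i$ and (unshifted) starting time $\ph_i^*$. Each $\ph_i^*$ is rational and at most $0$, and $\theta_i=r_{w_i}(\ph_i^*)$ does not depend on $(\eps_k)$. Choose $\theta_*<0$ below all $\theta_i$ and below all network times at which flow moves.

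Replace stream $i$ by an arc $sw_i$ with capacity $\alpha_i$, transit time $\theta_i-\theta_*$ and toll $-\ph_i^*$. Its cumulative flow is $x_i(\ph)=\alpha_i[r_{w_i}(\ph+\ph_i^*)-\theta_i]^+$, which reproduces the stream. Add an arc $st$ with capacity $2u_0$ and transit time $\tau_*$, so that $u_0<\nu_C$. Put
\[
r_s(\ph)=\begin{cases}
\theta_*+\max_i\bigl(r_{w_i}(\ph+\ph_i^*)-\theta_i\bigr),&\ph\le0,\\[2pt]
\max\bigl\{\theta_*+\sum_ix_i(\ph)/u_0,\ \ph-\tau_*\bigr\},&\ph\ge0 .
\end{cases}
\]
At all other nodes, the bounds in (L1) and a bound on $|r_v(\ph)-\ph|$ hold independently of $(\eps_k)$. Choose $u_0$ so large that $\sum_ix_i'/u_0$ is below the slopes of all these labels, and then choose $\tau_*$ large.

For $\ph\le0$, all arcs leaving $s$ have $\xi\le0$, and one of them has $\xi=0$. For $\ph>0$, all arcs $sw_i$ have $\xi>0$. This follows from the choice of $u_0$ while the first term attains the maximum, and from the choice of $\tau_*$ afterwards. In this second phase $st$ is active and carries $u_0-\sum_ix_i'\ge0$. So (L1)--(L4) hold at $s$.

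\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The network is acyclic and does not depend on $(\eps_k)$. Consider stage $M$. At time $kn+12m$, its side arc has waiting time
\[
\tau_M+4m-1+z(kn+12m)-z(kn+8m)=\tau_M+4m-1+\rho SA_k .
\]
A feasible solution of \eqref{P} sends at most $3$ units through the chain, so it does not saturate the main arc. Hence every $d\in\DD$ has $d_{v_{M-1}}-d_w\le\tau_M+4m$. Every vector in $Q^*$ is therefore at most $\tau_M+4m-1$ on the side arc. So the distance to $Q^*$ is at least $A_k\ge\eps_k/(200\ell)$.

Finally, translate time by $-\theta_*$, and multiply all times and tolls by a common denominator of the tolls. This gives an instance with integer tolls, and by Lemma~\ref{lem:converse} our functions describe an equilibrium of it.
\end{proof}

\section{Exponential Convergence}\label{app:exp}

We prove Theorem~\ref{thm:exp}. For $e=vw\in E^=$, the \emph{residual graph} has an arc $vw$ with cost $c_e$ and toll $p_e$ if $y_e^*<\mu_e$. It has an arc $wv$ with cost $-c_e$ and toll $-p_e$ if $y_e^*>0$. Then $\DD$ consists of the vectors with $d_t=0$ that drop along each residual arc by at most its cost. A closed residual walk has cost zero exactly if all its arcs are tight.

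Condition (i) says that every residual cycle of cost zero has toll zero. If it fails, some cycle satisfies $\sum\pm\tau_e=-\lambda_w\sum\pm p_e\ne0$, where $w$ is any of its nodes. Since $\lambda$ does not depend on $\tau$, this proves the last assertion of the theorem.

\begin{claim}
There are $\pi\in\mathbb N_0^V$ and a constant $R$ such that the following holds for all large $T$. Let $I=[T-R,T+R+1]$ and $B(\ph)=\sum_{|k|\le R}|b(\ph+k)|$. For almost every $\ph\in[T,T+1]$, every arc $e=vw$ satisfies one of the following:
\begin{enumerate}
\item[(A)] $|\Delta_e(\ph)|\le CB(\ph)$;
\item[(B)] $\xi_e(\ph)=0$, and in addition $\pi_v=\pi_w+p_e$ or $\check b_w(\ph)=0$.
\end{enumerate}
\end{claim}

\begin{proof}
For large $R$ and then large $T$, the interval $I$ is calm. We work in the layered graph and may assume that the copy of $e$ starting in layer $0$ is deviating.

\emph{Case (i).} The residual cycles of cost zero form strongly connected components in which every closed walk has toll zero. So we can choose $\pi$ with $\pi_v=\pi_w+p_e$ for every arc $e=vw$ used by such a cycle.

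Orient each deviating arc forward if $\Delta>0$ and backward otherwise. It becomes a copy of a tight residual arc, and by \eqref{eq:mono}, $z$ does not increase along it. By (i), a directed walk cannot contain two different copies of one node, and it stays within $P$ layers of its start.

If our arc lies on a directed cycle, then $z$ is constant on that cycle and (B) holds. Otherwise, consider the set of nodes reachable from its end and the set of nodes that can reach its start. These sets are disjoint, so at most one of them contains a copy of $t$. All deviating arcs that cross the other set, including ours, do so in the same direction. Now \eqref{eq:div} gives (A).

\emph{Case (ii).} Take $\pi=0$. Along arcs with $y_e^*>0$, every $d\in\DD$ has $d_v-d_w=c_e+q_e^*$, where $Q^*=\{q^*\}$. So all vectors in $\DD$ agree on carrying nodes. Hence each carrying node has tight residual paths to and from $t$. Otherwise we could slightly raise $d^*$ on the nodes that it reaches by tight arcs, or lower $d^*$ on those that reach it.

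Let $\delta'>0$ be a small constant. If $B>\delta'$, then (A) holds, so assume $B\le\delta'$. Call a deviating arc \emph{bad} if $\operatorname{sign}z$ differs at its ends. By Lemma~\ref{lem:few}, at most $2M_0$ bad arcs meet the layers $|k|\le R-P$.

Consider a node with $z\ne0$ that meets a deviating arc and lies more than $5P$ layers from the ends. We show that there is a bad arc within $3P$ layers of it. If the node is not carrying, then flow passes through it. Follow this flow to the first carrying node. All arcs on the way are deviating, so we meet a bad arc or reach a carrying node with $z\neq0$. At a carrying node, take a tight residual path to $t$ if $z>0$, and from $t$ if $z<0$. The sign of $z$ decreases along one of its arcs, and that arc is bad by (L3).

For large $R$, we can therefore choose a slab $W$ containing the layers $|k|\le5P$ whose first and last layers are more than $5P$ layers away from all bad arcs and from the ends. No deviating arc joins $W\cap\{z\ne0\}$ to the outside of $W$. By \eqref{eq:div} and \eqref{eq:mono},
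\[
c\cdot\#\{\text{bad arcs in }W\}\le\partial\Delta(W\cap\{z>0\})-\partial\Delta(W\cap\{z<0\})\le C\delta' .
\]
For small $\delta'$ there is no bad arc in $W$, so $z=0$ at both ends of our arc. Since $b_w=-z_w'$ vanishes almost everywhere on $\{z_w=0\}$, we obtain (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By Lemma~\ref{lem:calm}, $\eta_e=\Delta_e\xi_e/\lambda_w\le C|\Delta_e|\,o(I)$. The claim thus gives
\[
\int_T^{T+1}\eta_e\le C\,o(I)^2\le C\int_I|b|^2 .
\]
If $\pi_v\ne\pi_w+p_e$, it also gives $|\vartheta_e|\le CB^2$. For the other arcs, $\vartheta_e$ does not appear in $\Gamma_\pi$. So for a large constant $R'$,
\[
\int_T^{T+1}|\Gamma_\pi|\le C\bigl(\EE(T-R')-\EE(T+R')\bigr).
\]
In particular, the non-increasing function $\Gamma_\pi$ tends to $0$. By Lemmas~\ref{lem:pot} and~\ref{lem:lock}(b), it is then at least $c\,\EE(T+R')$ on $[T,T+1]$. Hence $\EE(T+R')\le\frac{C}{C+c}\,\EE(T-R')$, and $\EE$ decays exponentially.

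By Cauchy--Schwarz on unit intervals, $\int_T^\infty|d'|$ decays exponentially as well. So $d$ converges at an exponential rate. Its limit lies in the closed set $\DD$ by Theorem~\ref{thm:upper}.
\end{proof}

\end{document}
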